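# Exact solitons of finite amplitude in the semiclassical dynamics of hard-core lattice bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the lattice Landau–Lifshitz equations for hard-core bosons in a cubic optical lattice, without expanding in amplitude or gradients. We prove that they have exact, exponentially localized plane solitons. Their velocities form an open set of full measure in an explicit supersonic interval, which we give for every dimension and direction. The solitons persist at and beyond the filling where the Korteweg–de Vries description fails. For bosons with contact interaction, this extends the range of magnetizations with supersonic solitons from $0<\mu_0^2<1/7$ to $0<\mu_0^2\le 1/2$. For zero or repulsive nearest-neighbor interaction we also bound the velocity of every soliton, and show that none is supersonic at half-filling.

## I. Introduction

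A solitary wave on a lattice is usually found by replacing the lattice with a continuum. This gives an approximate solution, valid for small amplitudes and limited times. Whether the lattice itself carries a wave that never radiates is a separate question.

In this paper we answer that question for supersonic waves of strongly interacting bosons in optical lattices. Demler and Maltsev [4] reduced the semiclassical dynamics of this system to the Korteweg–de Vries (KdV) equation, and to the modified KdV equation near half-filling. In terms of the spin couplings $J_\perp,J_z$ and the background magnetization $\mu_0$, their solitons are supersonic when

$$0<\mu_0^2<\frac{J_\perp-7J_z}{7(J_\perp-J_z)}.\tag{1}$$

This is also the region where they predict transverse stability. At the upper end of (1), the special filling factor, the dispersion coefficient vanishes and the expansion fails. Beyond it the KdV solitons are subsonic.

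Larger amplitudes were later explored numerically [5]. Other continuum descriptions appear in [1,13], and moving solitons of the isotropic chain were constructed numerically in [10]. We know of no existence proof for exact moving solitons in the model of [4]. Such proofs are available for Fermi–Pasta–Ulam lattices in one [6,14] and two [3] dimensions. They rely on splitting the Hamiltonian into kinetic and potential energy, which is not possible for spins.

We work directly with the lattice equations. We use the linking construction of Rabinowitz [12], periodic approximations as in [11], and Struwe's monotonicity argument [15,8], which was applied to Gross–Pitaevskii waves in [2]. The steps specific to our problem are an estimate that keeps fast waves away from empty and full sites, and a linking geometry that holds up to an explicit velocity. The existence proof is given in full in the Appendices.

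## II. Model

### A. Lattice equations of motion

Each site $\mathbf r\in\mathbb Z^D$ carries a unit spin with components $\mu$ and $\psi=se^{i\varphi}$, where $s=s(\mu)=\sqrt{1-\mu^2}$. The boson density is $(1+\mu)/2$. We set

$$\Delta=J_z/J_\perp\in(-1,1),\qquad d=1-\Delta .$$

With time in units of $(4DJ_\perp)^{-1}$, the semiclassical equations are

$$i\dot\psi_{\mathbf r}=\frac1D\sum_{\mathbf r'\sim\mathbf r}\big(\mu_{\mathbf r}\psi_{\mathbf r'}-\Delta\mu_{\mathbf r'}\psi_{\mathbf r}\big),\qquad 
\dot\mu_{\mathbf r}=-\frac1D\sum_{\mathbf r'\sim\mathbf r}\operatorname{Im}\bar\psi_{\mathbf r}\psi_{\mathbf r'} .\tag{2}$$

By particle–hole symmetry we may take $\mu_0=-m$ with $0\le m<1$. We write $s_0=\sqrt{1-m^2}$.

### B. Plane travelling waves

For a unit vector $\mathbf n$ and $c>0$ we look for solutions

$$\mu_{\mathbf r}=-m+\rho(x),\qquad \varphi_{\mathbf r}=\varphi(x)+2dmt,\qquad x=\sqrt D\,\mathbf n\cdot\mathbf r-ct .\tag{3}$$

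The bonds have projected lengths $\ell_a=\sqrt D\,|n_a|$, $a=1,\dots,D$. Angular brackets denote the average over $a$, so $\langle\ell^2\rangle=1$. Let $\bar\ell=\max\ell_a$, and let $\nu$ be the fraction of the $\ell_a$ that are nonzero. On the main diagonal all $\ell_a=1$, and (2) reduces to the one-dimensional system studied in [4].

Put

$$k=\varphi',\qquad f_\pm(x)=f(x\pm\ell),\qquad Sf=\langle f_++f_-\rangle,\qquad q(x)=\int_x^{x+\ell}k\,dy .$$

We substitute (3) into (2) and integrate the equation for $\mu$ once. For $u=(\rho,k)$ vanishing at infinity the result is

$$cu=F(u),\tag{4}$$

$$F_1=\Big\langle\int_{x-\ell}^x ss_+\sin q\,dy\Big\rangle,\qquad 
F_2=2\rho-\Delta S\rho+\frac{ds}{d\mu}\big\langle 2s-s_+\cos q-s_-\cos q_-\big\rangle .$$

By a *soliton* we mean a nonzero solution $u\in H^1(\mathbb R;\mathbb R^2)$ of (4) with $|\mu|<1$. It gives an exact solution of (2) for all times.

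Equation (4) is the Euler–Lagrange equation of $c\int\rho k-E$, where

$$E=\int\Big\langle\tfrac12|\psi_+-\psi|^2+\rho^2-\Delta\rho\rho_+\Big\rangle dx,\qquad |\psi_+-\psi|^2=s^2+s_+^2-2ss_+\cos q .$$

Indeed, $F_1=\delta E/\delta k$ and $F_2=\delta E/\delta\rho$. Writing $\|\cdot\|$ for the $L^2$ norm, we have

$$E\ge(1-|\Delta|)\|\rho\|^2+\tfrac12\big\langle\|\psi_+-\psi\|^2\big\rangle .\tag{5}$$

## III. Characteristic velocities

### A. Linear waves

Let

$$\varepsilon(\xi)=\langle2-2\cos\ell\xi\rangle,\qquad a(\xi)=2d+(\Delta+m^2/s_0^2)\,\varepsilon\ \ge\ 2(1-|\Delta|).$$

The quadratic part of the energy is

$$E_2=\tfrac12\int\big(a|\hat\rho|^2+s_0^2\,\varepsilon\,\xi^{-2}|\hat k|^2\big)d\xi .$$

The dispersion law and the sound velocity $c_s$ are therefore given by

$$\omega^2=s_0^2\varepsilon a=c_s^2\varepsilon+(1-c_s^2/2)\varepsilon^2,\qquad c_s^2=2ds_0^2 .\tag{6}$$

The upper inequality in (1) is equivalent to $c_s^2>12/7$. We denote the largest phase velocity by

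$$c_0=\sup_{\xi\neq0}\omega(\xi)/|\xi|\ \ge\ c_s .$$

### B. Uniform states with current

For constant $\rho$ and $k$, the density of $c\int\rho k-E$ is

$$W_c(\rho,k)=-(d-\varepsilon/2)\rho^2+(ck-m\varepsilon)\rho-s_0^2\varepsilon/2,\qquad \varepsilon=\varepsilon(k).$$

Call $k$ *admissible* if $0<\bar\ell k\le\pi/2$ and $\varepsilon(k)<2(1-|\Delta|)$. For such $k$,

$$w_c(k):=\max_\rho W_c=\frac{(ck-m\varepsilon)^2}{2(2d-\varepsilon)}-\frac{s_0^2\varepsilon}2 .$$

This is a quadratic function of $c$ with two distinct roots. Let $C(k)$ be the larger root and $c_+$ its supremum:

$$C(k)=\frac{m\varepsilon+s_0\sqrt{\varepsilon(2d-\varepsilon)}}{k},\qquad c_+=\sup_{k\ \rm admissible}C(k).\tag{7}$$

With $m=\sin\alpha$ and $\varepsilon=2d\sin^2\tau$, this becomes

$$C^2=2d\,\frac{\varepsilon}{k^2}\cos^2(\alpha-\tau).\tag{8}$$

Since $C(k)=c_s+mk+O(k^2)$, we have $c_+>c_s$ whenever $m>0$.

### C. Empty and full sites

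The phase is undefined at $\mu=\pm1$. Appendix A shows that a sufficiently fast wave cannot reach these values. To state the threshold, let $\chi(y)=\sin\min(y,\pi/2)$, $\beta=2\nu/c$, and

$$g(c)=\Big\langle\int_0^\ell\chi(\beta y)\,\chi(\beta(\ell-y))\,dy\Big\rangle .$$

The function $g$ is nonincreasing, so $c(1-m)=g(c)$ has a unique positive root $c_p$. The integrand is at most $\beta\min(y,\ell-y)$. Hence

$$g(c)\le\frac{\nu}{2c},\qquad c_p^2\le\frac{\nu}{2(1-m)} .\tag{9}$$

## IV. Solitons in the generic case

### A. Existence

**Theorem 1.** *Let $D\ge1$, $|\Delta|<1$ and $0<m<1$, and let $\mathbf n$ be any direction. Put $c_-=\max(c_0,c_p)$, and suppose $c_-<c_+$. Then there is a soliton for every $c$ in an open subset of $(c_-,c_+)$ of full measure. It is smooth, decays exponentially, and satisfies*

$$\sup|u|\ge (c^2-c_0^2)/K,\tag{10}$$

*where $K$ does not depend on $c$.*

The theorem involves no small parameter. By (10), the amplitude stays bounded away from zero when $c$ stays away from $c_0$.

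The mechanism is as follows. For $c>c_0$ the uniform state is surrounded by a barrier of the action. For $c<c_+$ there is a long plateau of phase gradient whose action is negative for every density profile. The soliton is a saddle point between the two.

### B. The region of supersonic KdV solitons

**Corollary 1.** *Let $m>0$ and $c_s^2\ge12/7$, which is region (1) together with the special filling factor. Along the axes and the main diagonal, the interval of Theorem 1 is the nonempty interval $(c_s,c_+)$. If $\Delta\ge-0.7$, this holds in every direction.*

*Proof.* For $0\le y\le\pi$ and $z=2-2\cos y$, the series for $\arcsin^2$ gives

$$y^2=z\,p(z),\qquad p(z)=1+\frac z{12}+\frac{z^2}{90}+\dots,\tag{11}$$

with positive coefficients. Hence $y^2\ge zp(z)$ for all real $y$. Averaging over bonds gives $\xi^2\ge\varepsilon+\varepsilon^2/12$. Since $1-c_s^2/2\le c_s^2/12$, equation (6) yields $c_0=c_s$.

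It remains to check that $c(1-m)>g(c)$ at $c^2=12/7$. From $d<2$ we get $m^2<4/7$, so $c(1-m)>0.319$. On the diagonal $\beta<\pi/2$, and

$$g=\tfrac12(\beta^{-1}\sin\beta-\cos\beta)<0.306 .$$

On an axis with $D\ge2$, (9) gives $g<0.2$. Finally, if $\Delta\ge-0.7$, then $m<0.705$ and $c^2(1-m)>1/2$, which suffices in every direction by (9). ∎

We can compare $c_+$ with the long-wave theory. Expanding (8) for small $m$ on the diagonal gives

$$c_+^2=c_s^2+\frac{12\,d\,m^2}{7-\Delta}+O(m^4).\tag{12}$$

This agrees with the velocity of the flat-topped "limiting" soliton of the modified KdV equation in [4]. Formula (7) extends that velocity to finite amplitude. It is the analogue of the velocity of an energy-conserving front in an atomic chain [7].

## V. Special cases

### A. Half-filling. Upper bound on the velocity

Zero or repulsive nearest-neighbor interaction corresponds to $\Delta\le0$. In this case we can bound the velocity of all solitons, whatever their shape and size.

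**Theorem 2.** *Let $-1<\Delta\le0$ and $0\le m<1$. In any dimension and direction, every soliton satisfies*

$$c^2<2d\Big(1+\frac{2m^2}{1+\Delta}\Big).\tag{13}$$

*In particular, at half-filling there is no soliton with $c\ge c_s$.*

*Proof.* We may assume $c^2\ge2d$. Using $F_2=ck$ and $F_1'=c\rho'$, we find

$$\operatorname{Re}\bar\psi'S\psi=\rho'\frac{ds}{d\mu}\langle s_+\cos q+s_-\cos q_-\rangle+kF_1'=(2m-\Delta S\rho)\rho' .$$

This gives the first integral

$$(1-\Delta)\rho(x)^2=\Big\langle\iint_{y\le x\le y'\le y+\ell}\big[\operatorname{Re}\bar\psi'(y)\psi'(y')+\Delta\rho'(y)\rho'(y')\big]dy\,dy'\Big\rangle .$$

Indeed, both sides vanish at infinity, and the derivative of the right side is

$$\operatorname{Re}\bar\psi'(S-2)\psi+\Delta\rho'(S-2)\rho=2(1-\Delta)\rho\rho' .$$

Integrating the first integral over $x$, we obtain

$$d\,\|\rho\|^2=\int T(\xi)\big(|\widehat{\psi'}|^2+\Delta|\widehat{\rho'}|^2\big)d\xi,\qquad T=\Big\langle\int_0^\ell y\cos(y\xi)\,dy\Big\rangle .$$

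Put $z=\varepsilon(\xi)/\xi$. Then $T\ge-1/2$, and for $\xi\ne0$

$$1-2T>\frac2{\xi^2}\Big\langle\int_0^{\ell|\xi|}\sin y\,(1-\cos y)\,dy\Big\rangle=\frac{\langle(1-\cos\ell\xi)^2\rangle}{\xi^2}\ge\frac{z^2}4 .$$

Also $c\rho'=\operatorname{Im}\bar\psi(S-2)\psi$, so $c^2\|\rho'\|^2\le\int z^2|\widehat{\psi'}|^2d\xi$. Together with $c^2\ge2d$, these facts give

$$4d^2\|\rho\|^2<\int\Big(2d-\frac{1+\Delta}2z^2\Big)|\widehat{\psi'}|^2d\xi .\tag{14}$$

On the other hand, the first equation of (2) reads

$$-ic\psi'+m(S-2)\psi=\rho S\psi-\Delta\psi S\rho .$$

The right side has norm at most $2(1+|\Delta|)\|\rho\|=2d\|\rho\|$. Thus

$$\int(c-mz)^2|\widehat{\psi'}|^2d\xi\le4d^2\|\rho\|^2 .$$

Comparison with (14) shows that $(c-mz)^2+\tfrac12(1+\Delta)z^2<2d$ for some real $z$. Minimizing the left side over $z$ gives (13). ∎

For $\Delta\le0$ on the diagonal, (12) and (13) show that the supremum of the soliton velocities exceeds $c_s$ by an amount of exact order $m^2$ as $m\to0$. The disappearance of these solitons at half-filling, predicted in [4] for small waves, thus holds at every amplitude.

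### B. Beyond the special filling factor

For $c_s^2<12/7$, the KdV equation of [4] has only subsonic solitons. The lattice keeps its supersonic solitons far into this region.

**Corollary 2.** *Let $\Delta=0$ and $0<m^2\le1/2$. Then $c_-<c_+$ along the main diagonal, and also along the axes for $D=2,3$. On the diagonal, for $1/7\le m^2\le1/2$, the interval contains all $c$ with*

$$7/4<c^2<18/\pi^2 .$$

*Proof.* By Corollary 1 we may take $m^2\ge1/7$.

*Diagonal.* Choosing $\varepsilon(k)=2m^2$ gives $\tau=\alpha$ and $k\le\pi/3$. Then (8) yields $c_+^2\ge18/\pi^2$. By (9), $c_p^2<1.71$.

To bound $c_0$, note that $\omega^2$ is affine in $c_s^2\in[1,12/7]$. The endpoint $12/7$ was treated in Corollary 1. At $c_s^2=1$ it suffices to show $1+\varepsilon/2\le\frac74p(\varepsilon)$. For $\varepsilon\le2.1$ this follows from $p\ge1+\varepsilon/12$. For $\varepsilon\ge2.1$ we use the convexity of $p$ and the values

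$$p(3)=\frac{4\pi^2}{27},\qquad p'(3)=\frac13\Big(\frac{4\pi}{3\sqrt3}-\frac{4\pi^2}{27}\Big).$$

They give $p\ge0.505+0.318\,\varepsilon$, which is enough. Hence $c_0^2\le7/4$.

*Axes.* Here $\nu=1/D$, so $c_p<1$ by (9). With $z=D\varepsilon\in[0,4]$, equations (6) and (11) give

$$\frac{\omega^2}{\xi^2}\le\frac{c_s^2+m^2z/2}{1+z/12}\le\max(c_s^2,\,3/2).$$

If $m^2\le1/D$, the choice $\tau=\alpha$ is admissible and gives $c_+^2\ge16/\pi^2$. Otherwise $D=3$. Taking $\bar\ell k=\pi/2$ then gives $\sin^2\tau=1/3$ and

$$c_+^2\ge\frac{16}{\pi^2}\cdot\frac{3+2\sqrt2}{6}.$$

Both bounds exceed $3/2$, and $c_+>c_s$. ∎

In terms of density, the range with supersonic solitons grows from about $0.31$–$0.69$ to about $0.15$–$0.85$, with half-filling excluded in both.

## VI. Concluding remarks

The semiclassical equations for hard-core bosons carry solitary waves of finite amplitude that emit no radiation. These exist throughout region (1) for $|J_z|<J_\perp$, on its boundary, and well outside it. The special filling factor limits the KdV approximation, but it does not limit the existence of supersonic solitons.

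Our results concern the semiclassical equations (2), not the full quantum dynamics. We have not proved that the solitons are stable or unique, and we have not determined their shape. We also do not know whether the exceptional set of velocities in Theorem 1 is empty, or whether $c_+$ is the exact maximal velocity.

## Appendices: proof of Theorem 1

Fix $c_-<c_1<c_2<c_+$. In Appendices A–D we construct solitons for almost every $c\in[c_1,c_2]$.

By (7) we can choose an admissible $k_0$ and a velocity $\tilde c>c_2$ with $w_{\tilde c}(k_0)<0$. Put $\varepsilon_0=\varepsilon(k_0)$ and

$$\vartheta_0=\frac{c_1(1-m)-g(c_1)}{c_2+2}>0 .$$

Then fix

$$0<\delta<\min\Big\{1-\cos\vartheta_0,\ \frac{1-m}2,\ \frac{|w_{\tilde c}(k_0)|}{\varepsilon_0}\Big\}.$$

### A. Removing the singularities at $\mu=\pm1$

In $E$ and $F$ we replace $s(\mu)$ by a smooth function on $\mathbb R$, still called $s$. It is supported in $(-1,1)$, lies between $0$ and $\sqrt{1-\mu^2}$ there, and equals $\sqrt{1-\mu^2}$ for $|\mu|\le1-\delta$. Now $\rho$ may take any real value. Inequality (5) still holds, and

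$$s^2\ge1-\mu^2-2\delta\quad\text{for all real }\mu .\tag{15}$$

We claim that every $H^1$ solution of the modified equation (4) with $c\in[c_1,c_2]$ has $|\mu|\le1-\delta$. It then solves the original equation.

Differentiating $c\rho=F_1$ gives $|\mu'|\le\beta s(\mu)$. Since $s$ is Lipschitz, $s(\pm1)=0$ and $\mu\to-m$ at infinity, Gronwall's inequality gives $|\mu|<1$. The angle $\vartheta=\arccos|\mu|$ is then Lipschitz with constant $\beta$. Consequently

$$s(\mu(x+y))\le\min\{1,\ \chi(\beta|y|)+\vartheta(x)\}.$$

Inserting this into $F_1$ and using $\langle\ell\rangle\le1$, we get

$$c\,\big(1-m-\vartheta(x)\big)\le c|\rho(x)|\le g(c)+2\vartheta(x).$$

Hence $\vartheta\ge\vartheta_0$, which proves the claim. Appendices B–D use the modified $s$.

### B. Geometry of the action

For a large integer $L$, let $V_L$ be the finite-dimensional space of real trigonometric polynomials of period $L$ with wave numbers $|\xi|\le L$. Let $\Pi$ be the orthogonal projection onto it. Integrals and norms now refer to one period, and constants $K$ do not depend on $L$. On $V_L\times V_L$ define

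$$I_\lambda=\int\rho k\,dx-\lambda E,\qquad\lambda=1/c\in[1/c_2,\,1/c_1].$$

Since $E\ge0$, the functional $I_\lambda$ is nonincreasing in $\lambda$.

**The barrier.** Put $\kappa=1-c_0^2/c_1^2>0$, and choose $\eta>0$ with $\eta^2\sup\omega^2\le\kappa c_1^2$. Let $\Lambda$ be the Fourier multiplier $a(\xi)(1+\eta^2\xi^2)/c_1$. For $k=\Lambda\rho$, the quadratic form $c_1\int\rho k-E_2$ has the symbol

$$\frac a2\Big[(1+2\eta^2\xi^2)\Big(1-\frac{\omega^2}{c_1^2\xi^2}\Big)-\frac{\eta^4\xi^2\omega^2}{c_1^2}\Big]\ \ge\ \frac{a\kappa}2(1+\eta^2\xi^2).$$

Since $|\hat q|\le\min(\ell,2/|\xi|)\,|\hat k|$, we have $\|q\|\le K\|\rho\|_{H^1}$. Also $\sup|\rho|\le K\|\rho\|_{H^1}$. The inequality

$$|\psi_+-\psi|^2\le(s_+-s)^2+ss_+q^2$$

then gives $E\le E_2+K\|\rho\|_{H^1}^3$ for small $\|\rho\|_{H^1}$. So there are $r,\sigma>0$, independent of $L$ and $\lambda$, such that

$$I_\lambda(\rho,\Lambda\rho)\ge\sigma\|\rho\|_{H^1}^2\quad\text{for }\|\rho\|_{H^1}\le r .\tag{16}$$

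**The plateau.** Let $k_N$ equal $k_0$ on $[0,N]$ and zero on the rest of the period, with $L>N+2\bar\ell$. For this profile $0\le q\le\pi/2$, so

$$|\psi_+-\psi|^2\ge(s^2+s_+^2)(1-\cos q).$$

Put $G=\frac12\langle2-\cos q-\cos q_-\rangle$, so that $0\le G\le\varepsilon_0/2$. By (15),

$$E-\tilde c\int\rho k_N\ \ge\ \Phi(\rho):=\int\Big[(1-G)\rho^2-\Delta\langle\rho\rho_+\rangle+(2mG-\tilde ck_N)\rho+(s_0^2-2\delta)G\Big]dx .$$

The quadratic part of $\Phi$ is at least $(1-|\Delta|-\varepsilon_0/2)\|\rho\|^2$. This coefficient is positive because $k_0$ is admissible.

Let $\rho_N$ equal the maximizer of $W_{\tilde c}(\cdot,k_0)$ on $[0,N]$ and zero elsewhere. The gradient of $\Phi$ at $\rho_N$ is bounded, and it vanishes farther than $\bar\ell$ from the two ends of the plateau. Completing the square gives

$$\inf\Phi=\Phi(\rho_N)+O(1)=N\big(|w_{\tilde c}(k_0)|-\delta\varepsilon_0\big)+O(1),$$

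uniformly in $N$ and $L$. Since $\lambda>1/\tilde c$, we can fix $N$ so that $I_\lambda(\rho,k_N)\le-1$ for all $\rho\in L^2$.

Choose $R>\max\{r,\ c_2\|k_N\|/(1-|\Delta|)\}$ and put $k^L=\Pi k_N$. We have $\|k^L-k_N\|^2=O(1/L)$. On bounded sets of $L^2\times L^2$, the functional $I_\lambda$ is Lipschitz in $k$, uniformly in $L$. For large $L$, therefore,

$$I_\lambda(\rho,k^L)<0\quad\text{for }\|\rho\|\le R .\tag{17}$$

**Linking.** Consider the cylinder

$$Q=\{(\rho,tk^L):\ \rho\in V_L,\ \|\rho\|\le R,\ 0\le t\le1\}.$$

On its boundary $I_\lambda\le0$. This follows from $E\ge0$ at $t=0$, from (17) at $t=1$, and from (5) at $\|\rho\|=R$.

Define

$$\Theta(\rho,k)=\big(\rho-\Lambda^{-1}k,\ \|\Lambda^{-1}k\|_{H^1}\big)\in V_L\times\mathbb R .$$

On $Q$ this is an invertible linear function of $(\rho,t)$. By (16) and (17), $\|\Lambda^{-1}k^L\|_{H^1}>r$. So $\Theta$ takes the value $(0,r)$ at an interior point of $Q$.

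Let $\Gamma$ be the set of continuous maps $\gamma:Q\to V_L\times V_L$ that fix $\partial Q$ pointwise. The Brouwer degree depends only on boundary values, so $\Theta\circ\gamma$ also takes the value $(0,r)$. By (16), the level

$$b_L(\lambda)=\inf_{\gamma\in\Gamma}\max_Q I_\lambda\circ\gamma$$

satisfies

$$\sigma r^2\le b_L(\lambda)\le R\|k_N\| .\tag{18}$$

### C. Critical points of bounded energy

Each $b_L$ is nonincreasing, and (18) bounds $\int|b_L'|\,d\lambda$ uniformly in $L$. By Fatou's lemma, for almost every $\lambda$ there are a number $M$ and a sequence $L\to\infty$ with $|b_L'(\lambda)|<M$. Fix such $\lambda$ and $L$, and write $b=b_L(\lambda)$.

For small $h>0$ there is $\gamma\in\Gamma$ with $I_{\lambda-h}\le b+Mh$ on $\gamma(Q)$. Since $I_{\lambda-h}=I_\lambda+hE$, we have $I_\lambda\le b+Mh$ on $\gamma(Q)$. Moreover, $E\le M$ at every point of $\gamma(Q)$ where $I_\lambda\ge b$.

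Apply to $\gamma$, for unit time, the flow

$$\dot u=-\zeta(I_\lambda(u))\,\nabla I_\lambda(u).$$

Here $\zeta$ is smooth with values in $[0,1]$, vanishes on $(-\infty,0]$, and equals $1$ on $[b,\infty)$. The flow exists because the gradient grows at most linearly. It fixes $\partial Q$, so the deformed map belongs to $\Gamma$.

Hence some trajectory, starting at a point $u_h\in\gamma(Q)$, has $I_\lambda\ge b$ throughout. Then $E(u_h)\le M$, and along the trajectory $\int_0^1\|\nabla I_\lambda\|^2dt\le Mh$. It therefore contains a point $v_h$ with

$$\|\nabla I_\lambda(v_h)\|\le\sqrt{Mh},\qquad\|v_h-u_h\|\le\sqrt{Mh}.$$

By (5), the $\rho$-component of $v_h$ is bounded as $h\to0$. The $k$-component is bounded too, because $\nabla_\rho I_\lambda=k-\lambda\Pi F_2$ and $F_2$ is a linear function of $\rho$ plus a bounded term. A subsequence converges to a point $u_L$ with

$$cu_L=\Pi F(u_L),\qquad E(u_L)\le M,\qquad I_\lambda(u_L)=b>0 .\tag{19}$$

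In particular, $u_L\ne0$.

### D. The limit of infinite period

The quantities $|ss_+\sin q|$, $|s-s_+\cos q|$ and $|s_+-s\cos q|$ are all at most $|\psi_+-\psi|$. So (5) and (19) bound $\|F_1\|_{H^1}$ and $\|F_2\|$ uniformly in $L$. This bounds $\|\rho\|_{H^1}$ and $\|k\|$, and hence $\|q\|_{H^1}$.

Now $F_2$ is a function of $\rho,\rho_\pm,q,q_-$ with bounded derivatives. Therefore $F(u_L)$ and $u_L$ are bounded in $H^1$, and

$$\|(1-\Pi)F(u_L)\|\le K/L .\tag{20}$$

Next we show that the amplitude does not vanish. The operator $\mathcal L=c-F'(0)$ has the bounded symbol

$$\begin{pmatrix}c&-s_0^2\varepsilon/\xi^2\\-a&c\end{pmatrix},$$

whose determinant is $c^2-\omega^2/\xi^2\ge c^2-c_0^2$. Put $\mathcal N(u)=F(u)-F'(0)u$. If $\sup|u|\le(1-m)/2$, Taylor's formula gives

$$\|\mathcal N(u)\|\le K\sup|u|\,\|u\| .$$

This constant does not depend on $\delta$, since $s$ is unmodified in that range. From $\mathcal Lu_L=\Pi\mathcal N(u_L)$ and $u_L\neq0$ we obtain

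$$\sup|u_L|\ge\min\Big\{\frac{1-m}2,\ \frac{c^2-c_0^2}K\Big\}.$$

As $c<c_+$, this is (10) after enlarging $K$.

Translate each $u_L$ so that $|u_L|$ is largest at $x=0$. By the $H^1$ bound, a subsequence converges locally uniformly to a function $u\in H^1(\mathbb R)$ that satisfies (10). By (19) and (20), $u$ solves the modified equation (4). By Appendix A it is a soliton. Since $c_1$ and $c_2$ were arbitrary, solitons exist for almost every $c\in(c_-,c_+)$.

### E. Decay, and openness of the set of velocities

We return to the original function $s$. Let $u$ be any soliton with $c\in(c_-,c_+)$. The argument just given, applied on the whole line, proves (10) for $u$. Smoothness follows by iterating (4).

**Decay.** Let $\phi=\exp(\theta\min(|x|,n))$ with $\theta>0$ small. The operator $\mathcal L$ has finite range, so

$$\|\mathcal L(\phi u)-\phi\mathcal Lu\|\le K\theta\|\phi u\| .$$

Since $u\to0$ at infinity, $\|\phi\,\mathcal N(u)\|\le\theta\|\phi u\|+K_\theta$. The inverse of $\mathcal L$ is bounded, so for small $\theta$ the norm $\|\phi u\|$ is bounded independently of $n$. Thus $e^{\theta|x|}u\in L^2$. Equation (4) then gives pointwise exponential decay, first of $\rho$ and $q$, and then of $k$.

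**Openness.** The map $(u,c)\mapsto cu-F(u)$ is real analytic on the open subset of $H^1\times\mathbb R$ where $|\mu|<1$. Multiplication by an $H^1$ function is compact from $H^1$ to $L^2$ and from $H^2$ to $H^1$, and integration over a bond gains one derivative.

It follows that, up to compact operators, $c-F'(u)$ differs from $\mathcal L$ only in the entry $a$. That entry is replaced by an operator $a_u$, where $a_u-a$ is a sum of shifts with $H^1$ coefficients. The Schur complement $c^2-a_u\,s_0^2\varepsilon/\xi^2$ is then a compact perturbation of the invertible multiplier $c^2-\omega^2/\xi^2$. Hence $c-F'(u)$ is a Fredholm operator.

Let $Z$ be the set of pairs $(u,c)$ with $u$ a soliton and $c\in(c_-,c_+)$. By Lyapunov–Schmidt reduction, $Z$ is locally homeomorphic to the zero set of finitely many real-analytic functions of finitely many variables. Such sets can be triangulated, and so are locally connected [9]. Being also separable, $Z$ has at most countably many connected components.

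The velocities on each component form an interval or a single point. The interiors of these intervals therefore contain all but countably many of the attained velocities. By Appendix D, their union is an open subset of $(c_-,c_+)$ of full measure. ∎
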